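# Spectral weight and the sharp Chern-Simons stability bound: from η geometries to type IIB supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a five-dimensional Chern-Simons term destabilizes the transverse channel of holographic matter with running scalars. In the superfluid η geometries studied by Martin and Monga, the effective Chern-Simons coupling runs with the radius. Their critical surface $\alpha_{\rm crit}(\eta,\zeta)$ is therefore replaced by three regimes, with a finite nonzero infrared threshold only on the line $\zeta=-\eta/2$. We then solve the stability problem in a UV completion, the $U(1)^3$ truncation of type IIB supergravity on $S^5$. We prove that its static R-charged black holes, planar or spherical, have no growing transverse mode, for any three charges, temperature and momentum. The proof is analytic and covers the full geometry. The result is sharp: any increase of the Chern-Simons coupling destabilizes the two-charge brane, whose infrared has $\eta=2/3$. We also find the spectral weight exponents and smeared Fermi surface of this brane.

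## 1 Introduction

Holography [1, 2] gives access to the momentum space structure of charged matter without quasiparticles. A useful probe of that structure is the low-energy spectral weight of the transverse current,

$$\sigma(k)=\lim_{\omega\to0}\frac{{\rm Im}\,G^R_{J_\perp J_\perp}(\omega,k)}{\omega}.\tag{1.1}$$

It is exponentially small in scaling geometries with a finite dynamical exponent [3]. In the η geometries, which are conformal to AdS$_2\times\mathbb R^n$, matching the near-horizon solution to the boundary gives instead [4, 5]

$${\rm Im}\,G^R_{J_\perp J_\perp}\sim\omega^{2\nu_k}.\tag{1.2}$$

Momenta with $\nu_k<1/2$ form a smeared Fermi surface, and an imaginary $\nu_k$ signals an instability.

Nakamura, Ooguri and Park [6] showed that a Chern-Simons coupling $|\alpha|>0.2896\ldots$ makes $\nu_k$ imaginary for the AdS$_5$ Reissner-Nordström brane. The endpoint is a helical phase [7]. Minimal supergravity has $\alpha=0.2887\ldots$, just below the threshold. The authors of [6] also examined the extremal three-charge black hole of type IIB supergravity and found marginal stability at an extreme ratio of charges. They stressed that a near-horizon test can miss unstable modes of the full geometry. The general electric AdS$_2\times\mathbb R^3$ solutions were given in [8], with the full stability analysis left open. The equal-charge case was recently revisited numerically in [9].

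Martin and Monga [10] added a dilaton and a condensate. They reported a critical surface $\alpha_{\rm crit}(\eta,\zeta)$, where $\zeta$ describes the scaling of the gauge field, and found no stable theory at $\eta=2/3$ without a condensate. They asked whether the stability bound holds in a UV completion. Two questions thus arise: 1) What is the bound once the gauge coupling runs? 2) Does string theory obey it, in the whole geometry and at every temperature?

For question 1) we find that the infrared threshold for the action of [10] is

$$\alpha_{\rm crit}(\eta,\zeta)=\begin{cases}\infty&\zeta<-\eta/2,\\ \alpha_*(\eta)&\zeta=-\eta/2,\\ 0&\zeta>-\eta/2,\end{cases}\tag{1.3}$$

with $\alpha_*$ given in (3.4). This corrects [10] away from the middle line.

Our main result answers question 2). Multiply the Chern-Simons term of $U(1)^3$ gauged supergravity by a constant $\gamma$, so that type IIB has $\gamma=1$. The static R-charged black holes [11, 12] solve the field equations for every $\gamma$, and they include an $\eta=2/3$ geometry [13].

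> **Theorem.** For $|\gamma|\le1$, every black hole in the family (4.1), planar or spherical, is stable in the transverse channel, for all charges, temperatures and momenta. For every $|\gamma|>1$, the planar two-charge solutions are unstable at zero and at sufficiently low temperature.

Master equations for a single gauge field are well known [6, 14, 15, 16], and separability for rotating three-charge black holes was recently reported in [17]. Mode stability of the supersymmetric rotating black holes of the minimal theory is shown in [18]. We use a decoupling of the same general kind as a tool. The new step is a proof that the resulting operators are nonnegative, although their potentials need not be.

In Section 2 we derive an energy functional for the transverse channel. In Section 3 we apply it to the holographic superfluid. In Section 4 we prove the theorem and compute the spectral weight in type IIB. Section 5 discusses the results and their limits.

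## 2 Einstein-Maxwell-dilaton-Chern-Simons

All the theories we need have the form

$$S=\int d^5x\sqrt{-g}\Big[R-\tfrac12(\partial\vec\phi)^2-V-\tfrac14\sum_iZ_iF_i^2-\tfrac12\sum_iW_iA_i^2\Big]+\frac{\alpha_{ijl}}{3!}\int d^5x\,\epsilon^{abcde}A^i_aF^j_{bc}F^l_{de}.\tag{2.1}$$

Here $V,Z_i,W_i$ depend on the scalars, and $\alpha_{ijl}$ is constant and symmetric. The background is static and electric:

$$ds^2=f(r)(-dt^2+dr^2)+b(r)^2d\Sigma_c^2,\qquad F^i_{\mu\nu}=E_i\,\epsilon_{\mu\nu},\qquad \rho_i\equiv b^3Z_iE_i .\tag{2.2}$$

Greek indices refer to the $(t,r)$ plane, with volume form $\epsilon_{\mu\nu}$. The space $\Sigma_c$ is $\mathbb R^3$ for $c=0$ and the unit $S^3$ for $c=1$.

### 2.1 Transverse channels

Let $v$ be a vector field on $\Sigma_c$ with unit mean square and ${\rm curl}\,v=kv$, $k\neq0$. The sign of $k$ is the helicity. On $\mathbb R^3$ we may take $v=(0,\cos kx,-\sin kx)$, and on $S^3$ we have $k=\pm2,\pm3,\dots$. A diffeomorphism along $v$ removes the purely spatial metric perturbation, leaving

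$$\delta A^i=a_i\,v_mdx^m,\qquad dx^m\to dx^m+v^mh_\mu dx^\mu\ \text{ in the metric}.$$

Write $\partial_\mu h_\nu-\partial_\nu h_\mu=H\epsilon_{\mu\nu}$ and $k_0=\sqrt{k^2-4c}$. The quadratic Lagrangian on the $(t,r)$ plane is

$$\begin{aligned}L={}&\tfrac12b^5H^2-\tfrac12k_0^2b^3h_\mu h^\mu+H\sum_i\rho_ia_i\\&-\tfrac12\sum_i\Big[bZ_i(\partial a_i)^2+\Big(\frac{k^2Z_i}{b}+bW_i\Big)a_i^2\Big]-2k\,\alpha_{ijl}E_la_ia_j .\end{aligned}\tag{2.3}$$

The first two terms are the Kaluza-Klein reduction of $R$, as in [6]. The mixing term comes from $b^3(Z_iF_i^{\mu\nu}\partial_\mu a_i+W_iA_i^\nu a_i)h_\nu$. One integrates by parts and uses the background equation $\nabla_\mu(b^3Z_iF_i^{\mu\nu})=b^3W_iA_i^\nu$. The sign of the last term fixes our orientation. The Chern-Simons term enters only through $\delta A\cdot{\rm curl}\,\delta A$, so it affects no other channel.

For $k_0\ne0$ define $\chi$ by $b^5H+\sum\rho_ia_i=-k_0\chi$. The $h_\mu$ equation gives $k_0b^3h^\nu=-\epsilon^{\mu\nu}\partial_\mu\chi$. Taking its curl, and using the $a_i$ equation, we obtain

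$$\nabla^\mu(b^{-3}\nabla_\mu\chi)=\tfrac12\partial_\chi U,\qquad\nabla^\mu(bZ_i\nabla_\mu a_i)=\tfrac12\partial_{a_i}U,$$

$$U=\sum_i\Big(\frac{k^2Z_i}{b}+bW_i\Big)a_i^2+b^{-5}\Big(k_0\chi+\sum_i\rho_ia_i\Big)^2+4k\,\alpha_{ijl}E_la_ia_j.\tag{2.4}$$

For $k_0=0$, the $h_\mu$ equation makes $b^5H+\sum\rho_ia_i$ constant, hence zero at nonzero frequency. The equations for $a_i$ are then unchanged, and $\chi$ can be dropped.

With time dependence $e^{-i\omega t}$, this is a symmetric eigenvalue problem for $\omega^2$. Its norm is $\int dr\,(b^{-3}\chi^2+\sum bZ_ia_i^2)$ and its energy is

$$\mathcal E=\int dr\Big[b^{-3}\chi'^2+\sum_ibZ_ia_i'^2+fU\Big].\tag{2.5}$$

We call the background *stable* in the transverse channel if $\mathcal E\ge0$ for every $k$ and all smooth profiles of compact support. If $\mathcal E$ takes a negative value, every self-adjoint realization has spectrum at $\omega^2<0$, and there are exponentially growing solutions.

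### 2.2 Scaling regions

In terms of $\Psi=(b^{-3/2}\chi,\sqrt{bZ_i}\,a_i)$, the energy takes the form

$$\mathcal E=\int dr\Big[|\Psi'|^2+\frac1{r^2}\Psi^T\big(\mathcal N(r)-\tfrac14\big)\Psi\Big].\tag{2.6}$$

If $\mathcal N$ has a limit as $r\to\infty$, the infrared solutions are $\sqrt r\,H^{(1)}_\nu(\omega r)$, where $\nu^2$ is an eigenvalue of the limit. The smallest eigenvalue gives $\nu_k$ in (1.2).

For a constant unit vector $n$, the trial function $\Psi=\sqrt r\,g(\xi)\,n$ with $\xi=\log r$ has

$$\mathcal E=\int d\xi\,\big[\dot g^2+g^2\,n^T\mathcal Nn\big].\tag{2.7}$$

Suppose $n^T\mathcal Nn$ stays below a negative constant at large $r$. Then a sufficiently wide and distant bump $g$ makes $\mathcal E$ negative, whatever the rest of the geometry may be.

## 3 Holographic superfluid plus Chern-Simons

Take one gauge field and $c=0$, and set $s=3\eta/2$. The background of [10] is

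$$b^2=r^{-\eta},\quad f=r^{-\eta-2},\quad A_t=\sqrt{\frac{2}{1-\zeta}}\;r^{\zeta-1},\quad Z=r^{-\eta-2\zeta},\quad W=(1-\zeta)(s+\zeta)\,r^{-2\zeta},\tag{3.1}$$

with $-s\le\zeta<\min\big(3\eta^2/4,(2-3\eta)/4\big)$. As in [5], the powers in $Z$ and $W$ are fixed by requiring $ZF^2$ and $WA^2$ to scale like the curvature. We allow any full solution that approaches (3.1) at large $r$ with differentiable power-law corrections.

The combination $E_0\equiv b\sqrt Z\,E=\sqrt{2(1-\zeta)}$ is constant. The Chern-Simons contribution to the potential in (2.6) is

$$\frac{4k\alpha fE}{bZ}=\frac{4kE_0}{r^2}\,\frac{\alpha}{Z^{3/2}} .$$

A kinetic weight $r^{2m}$ in (2.5) contributes $(m-\frac12)^2$ to the diagonal of $\mathcal N$. Here $m=s/2$ for $\chi$ and $m=-s/2-\zeta$ for $a$. Since

$$\tfrac14(s+2\zeta+1)^2+(1-\zeta)(s+\zeta)+E_0^2=\tfrac14(s+3)^2,$$

we find, after choosing the sign of $\chi$,

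$$\mathcal N=\begin{pmatrix}k^2+\frac14(s-1)^2&kE_0\\ kE_0&k^2+\frac14(s+3)^2+4\alpha kE_0\,r^{\delta}\end{pmatrix},\qquad\delta=\tfrac32(\eta+2\zeta).\tag{3.2}$$

If $r^\delta$ is replaced by $1$, the smaller eigenvalue is

$$\nu_k^2=k^2+\tfrac14(s^2+2s+5)+2\alpha kE_0-\sqrt{(s+1+2\alpha kE_0)^2+k^2E_0^2}.\tag{3.3}$$

At $\zeta=-s$ this is the exponent in Section 3.1 of [10], with the opposite helicity convention. For general $\zeta$ it is the exponent in their Section 4.1, apart from the sign printed there for the $k$-dependent terms under the inner root. However, $\alpha$ is constant in the action, so the replacement is valid only for $\delta=0$. There are three cases.

**Relevant coupling, $\zeta>-\eta/2$.** Whenever $\alpha k<0$, the lower diagonal entry tends to $-\infty$. By (2.7), every nonzero $\alpha$ causes an instability, at every nonzero momentum of one helicity.

**Marginal coupling, $\zeta=-\eta/2$.** Now (3.3) holds, with $E_0^2=2+\eta$. A negative eigenvalue exists exactly when $\det\mathcal N<0$. This occurs for some $k$ exactly when $|\alpha|$ exceeds

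$$\alpha_*(\eta)=\frac1{4\sqrt{2+\eta}}\;\inf_{k>0}\left[k+\frac{(s+3)^2}{4k}-\frac{(2+\eta)\,k}{k^2+\frac14(s-1)^2}\right].\tag{3.4}$$

At $\eta=0$, (3.3) is the exponent of [6], so we recover their threshold. At $\eta=2/3$ the bracket is $k+4/(3k)$, which gives $\alpha_*=1/\sqrt8$.

**Irrelevant coupling, $\zeta<-\eta/2$.** The limit of $\mathcal N$ does not depend on $\alpha$. Because $\zeta\ge-s$, we have $E_0^2\le\frac14(s+3)^2-\frac14(s-1)^2$, so the limit has determinant at least $k^4$. The exponent is (3.3) at $\alpha=0$, and there is no infrared instability for any $\alpha$. An instability supported at finite $r$ remains possible.

This establishes (1.3). The last case includes every $\eta>0$ geometry without a condensate, in particular $\eta=2/3$. With several gauge fields the running couplings are $\alpha_{ijl}/\sqrt{Z_iZ_jZ_l}$. A mixed coupling can therefore be marginal even though each $Z_i$ runs, and this is what happens in type IIB.

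## 4 Type IIB completion

The $U(1)^3$ truncation of type IIB supergravity on $S^5$ [12] is (2.1) with

$$X_1X_2X_3=1,\qquad Z_i=X_i^{-2},\qquad V=-4\sum_iX_i^{-1},\qquad W_i=0,\qquad\alpha_{123}=\gamma/4,$$

and $(\partial\vec\phi)^2=\sum(\partial\log X_i)^2$, at $\gamma=1$. The components of $\alpha_{ijl}$ with a repeated index vanish. Its static black holes [11, 12] are

$$\begin{gathered}ds^2=-\frac{\Delta}{b^4}dt^2+\frac{b^2du^2}{4\Delta}+b^2d\Sigma_c^2,\qquad X_i=\frac{b^2}{u_i},\qquad A^i=\frac{Q_i}{u_i}dt,\\ u_i=u+q_i,\qquad b^6=P\equiv u_1u_2u_3,\qquad\Delta=P+cu^2-\mu u,\qquad Q_i^2=q_i(\mu+cq_i).\end{gathered}\tag{4.1}$$

Here $\mu>0$ and $q_i\ge0$, and the horizon $u_+>0$ is the largest root of $\Delta$. We also include the two-charge limit $q_3=0$, $\mu=q_1q_2$, where $u_+=0$. Since $F^i\wedge F^j=0$, these are solutions for every $\gamma$. Note that $\Delta(-q_i)=Q_i^2$.

For these backgrounds $E_i=2bQ_i/u_i^2$ and $\rho_i=2Q_i$. Put $y_0=\chi$, $y_i=u_ia_i$, $\kappa=k/2$ and $\kappa_0=\sqrt{\kappa^2-c}$. From now on a prime means $d/du$. The energy (2.5) becomes

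$$\begin{aligned}\mathcal E=2\int_{u_+}^\infty\frac{du}{P}\Big[&\Delta y_0'^2+\Delta\sum_i\Big(y_i'-\frac{y_i}{u_i}\Big)^2+\kappa^2\sum_iy_i^2\\&+\Big(\kappa_0y_0+\sum_i\frac{Q_iy_i}{u_i}\Big)^2+2\gamma\kappa\sum_{\rm cyc}\frac{Q_1}{u_1}y_2y_3\Big].\end{aligned}\tag{4.2}$$

The norm is $\int du\,|\mathbf y|^2/(2\Delta)$, with $\mathbf y=(y_0,y_1,y_2,y_3)$.

Two reductions simplify the proof of stability. First, $\mathcal E$ is affine in $\gamma$ and invariant under $(\gamma,\kappa)\to(-\gamma,-\kappa)$. Stability at $\gamma=1$ thus implies stability for $|\gamma|\le1$.

Second, it suffices to treat *generic* parameters: the $q_i$ are distinct and positive, $\kappa^2>c$, and $\Delta$ has simple roots $u_0<0<u_-<u_+$. Indeed, raising $\mu$ slightly makes $\Delta$ negative somewhere on $u>0$. A smaller change then makes the $q_i$ distinct and positive, and $\Delta(0)>0$ gives the stated roots. For a fixed profile of compact support, (4.2) is continuous in $\mu,q_i,\kappa$. The inequality $\mathcal E\ge0$ therefore passes to all remaining cases, including the extremal ones.

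In Sections 4.1 and 4.2 we take $\gamma=1$ and generic parameters.

### 4.1 Transverse channels: master equations

We integrate by parts using

$$\Big(y_i'-\frac{y_i}{u_i}\Big)^2=y_i'^2-\Big(\frac{y_i^2}{u_i}\Big)',\qquad P\Big(\frac\Delta P\Big)'=2\mu+c\Big(\sum_jq_j-u\Big)-\sum_j\frac{Q_j^2}{u_j}.$$

The double poles at $u_i=0$ cancel, and partial fractions give

$$\mathcal E=2\int\frac{du}P\Big[\Delta|\mathbf y'|^2+\mathbf y^T\Big(\kappa_0^2+\sum_i\frac{T_i}{u_i}\Big)\mathbf y\Big].\tag{4.3}$$

With $d_j=q_j-q_1$, $m_j=-Q_1^2/d_j$ and $n_j=Q_1Q_j/d_j$, the first residue is

$$T_1=\begin{pmatrix}0&\kappa_0Q_1&0&0\\ \kappa_0Q_1&m_2+m_3&n_2&n_3\\0&n_2&m_2&\kappa Q_1\\0&n_3&\kappa Q_1&m_3\end{pmatrix}.\tag{4.4}$$

In the $11$ entry we used $(Q_j^2-Q_1^2)/d_j=\mu+c(q_1+q_j)$. The matrices $T_2$ and $T_3$ follow by permuting the labels $1,2,3$.

These matrices obey

$$T_1^2-(m_2+m_3)T_1-\kappa_0^2Q_1^2=-m_2T_2-m_3T_3\tag{4.5}$$

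and its permutations. Up to the exchange $2\leftrightarrow3$, the independent entries of both sides are:

| entry | value |
|---|---|
| $00$, $01$ | $0$ |
| $02$ | $\kappa_0Q_1n_2$ |
| $11$ | $n_2^2+n_3^2$ |
| $12$ | $m_2n_2+\kappa Q_1n_3$ |
| $22$ | $n_2^2-m_2m_3+cQ_1^2$ |
| $23$ | $n_2n_3$ |

Only the last two entries of the right side need simplification. With $d=q_3-q_2$, they follow from

$$\frac{Q_1^2}{d_2d_3}-\frac{Q_2^2}{d_2d}+\frac{Q_3^2}{d_3d}=c,\qquad\frac1{d_2}-\frac1{d_3}=\frac d{d_2d_3}.$$

The first of these is the second divided difference of $\mu q+cq^2$.

Let $D_{ij}=[T_i,T_j]/(q_j-q_i)$, which is symmetric in $i,j$. Commuting (4.5) with $T_1$ gives $D_{12}+D_{13}=0$. Likewise $D_{12}+D_{23}=0$ and $D_{13}+D_{23}=0$, so every $D_{ij}$ vanishes. The $T_i$ are thus commuting real symmetric matrices, reminiscent of Gaudin Hamiltonians [19].

A constant rotation of $\mathbf y$ now splits the problem into four master equations,

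$$P\Big(\frac{\Delta}{P}Y'\Big)'+\frac{\omega^2P}{4\Delta}Y=\Big(\kappa_0^2+\sum_i\frac{t_i}{u_i}\Big)Y.\tag{4.6}$$

By (4.5), the real joint eigenvalues $(t_1,t_2,t_3)$ satisfy

$$t_i^2=Q_i^2\Big[\kappa_0^2+\sum_{j\ne i}\frac{t_j-t_i}{q_j-q_i}\Big].\tag{4.7}$$

We will not need to solve these equations.

Infinity is a regular singular point of (4.6), where

$$Y=Y_\infty u+O(\log u),\qquad Y'=Y_\infty+O(1/u).\tag{4.8}$$

The four coefficients $Y_\infty$ are linear combinations of the sources, namely the boundary values of $a_i$ and $h_t$. If $Y_\infty=0$, then $Y$ is bounded and $Y'=O(u^{-2})$.

### 4.2 Transverse channels: stability

Fix one master equation, and let $Y$ be its $\omega=0$ solution that is regular at the horizon, with $Y(u_+)=1$. We will show that $Y$ is positive everywhere outside the horizon. The method is a Darboux transformation, as used in black hole perturbation theory [20].

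**Step 1: a polynomial identity.** Let $\tau(u)=Bu^2+Cu+D$ be the polynomial with $\tau(-q_i)=t_i$, and define

$$K(u)=\kappa_0^2+\tau'-\sum_i\frac{\tau-t_i}{u_i}=\kappa_0^2-Bu+B\sum_iq_i-2C.\tag{4.9}$$

Equation (4.7) says that $\tau^2-\Delta K$ vanishes at each $u=-q_i$. Hence

$$\tau^2-\Delta K=PN\tag{4.10}$$

for a polynomial $N$. At large $u$ we have $\tau^2/P=B(\kappa_0^2-K)+O(1/u)$ and $\Delta K/P=K-cB+O(1/u)$. Therefore

$$N=B\kappa^2-(1+B)K,\tag{4.11}$$

which is linear, with slope $B(1+B)$.

At a root of $\Delta$ we have $N=\tau^2/P$. Now $P(u_\pm)>0$, while $P(u_0)=u_0(\mu-cu_0)<0$. It follows that

$$N(u_0)\le0\le N(u_-).$$

Moreover $N\not\equiv0$. Otherwise $\tau$ would vanish at three points, hence identically, and (4.11) would give $N=-\kappa_0^2\neq0$.

So $N$ is strictly increasing, and its zero $x$ lies in $[u_0,u_-]$. From (4.10) and (4.11) we conclude

$$B(1+B)>0,\qquad\lambda\equiv K(x)=\frac{B\kappa^2}{1+B}>0,\qquad\tau(x)^2=\lambda\Delta(x),\qquad\tau(u_+)\ne0.\tag{4.12}$$

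**Step 2: a sign.** We claim that $B\,\tau(u_+)>0$.

First let $c=0$ and suppose the opposite. Then $\tau$ has a zero at some $u_*>u_+$. At that point $PN=-\Delta K$ and $N>0$, so $K<0$. Since $K=\lambda-B(u-x)$, this forces $B>0$. Equation (4.11) then gives $N>-K$, so $\Delta>P$ at $u_*$. This contradicts $\Delta=P-\mu u$.

For $c=1$, lower $c$ continuously to $0$ at fixed $\mu,q_i,\kappa$. All the algebra above holds for $0\le c\le1$. The parameters stay generic, because $\Delta$ decreases on $u>0$ and $\Delta(0)$ is fixed. Both $B$ and $\tau(u_+)$ are linear in the $t_i$. Replacing $t_i$ by $T_i$ turns their product into a symmetric matrix that is continuous in $c$. This matrix is invertible by (4.12) and positive definite at $c=0$, so it is positive definite at $c=1$.

Thus $B$, $1+B$ and $\tau(u_+)$ all have the same sign.

**Step 3: the transformed equation.** Define $\Phi=(\Delta Y'+\tau Y)/P$. Equations (4.6) and (4.9) give $P\Phi'=KY+\tau Y'$. Using (4.10), we obtain

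$$\Delta Y'=P\Phi-\tau Y,\qquad\Delta\Phi'=\tau\Phi-NY.\tag{4.13}$$

These imply $\tau\Phi'-NY'=K\Phi$. Differentiating $\Delta\Phi'/N=\tau\Phi/N-Y$ then gives

$$(\Delta\Phi'/N)'=\big[(\tau/N)'+K/N\big]\Phi .$$

Put $w=u-x$, which is positive for $u\ge u_+$. We have $N\propto w$, $K=\lambda-Bw$ and $\tau=\tau(x)+\tau'(x)w+Bw^2$. Hence

$$\Big(\frac{\Delta\Phi'}w\Big)'=\Big(\frac\lambda w-\frac{\tau(x)}{w^2}\Big)\Phi.\tag{4.14}$$

**Step 4: a monotone quantity.** Set

$$\theta=\frac{u-u_+}{u_+-x},\qquad J=\frac{\Delta\Phi\Phi'+\tau(x)\,\theta\,\Phi^2}{w}.$$

Since $(\theta/w)'=1/w^2$, equations (4.14) and (4.12) give

$$wJ'=\big(\Delta-\Delta(x)\theta^2\big)\Phi'^2+\lambda\Big(\Phi+\frac{\tau(x)\theta}{\lambda}\Phi'\Big)^2.\tag{4.15}$$

The first coefficient is positive for $u>u_+$. Indeed, $u_0\le x\le u_-<u_+$ implies

$$\Delta(x)\theta^2=(u-u_+)^2(x-u_0)\,\frac{u_--x}{u_+-x}<(u-u_+)(u-u_-)(u-u_0)=\Delta(u).$$

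Also $\Phi(u_+)=\tau(u_+)/P(u_+)\ne0$, so $\Phi$ is a nontrivial solution of (4.14). Thus $J'>0$. Since $J(u_+)=0$, the function $J$ is positive and increasing outside the horizon. In particular $\Phi$ never vanishes, and it keeps the sign of $\tau(u_+)$.

**Step 5: positivity.** If $Y_\infty=0$, then $\Phi=O(1/u)$ and $\Phi'=O(1/u^2)$. This would give $J\to0$, contradicting Step 4. So $Y_\infty\neq0$, and $\Phi\to(1+B)Y_\infty$. By Steps 2 and 4, $\Phi$ has the sign of $1+B$. Therefore $Y_\infty>0$.

At a zero of $Y$, (4.13) gives $Y'=P\Phi/\Delta$, which has a fixed nonzero sign. So $Y$ has at most one zero, and would change sign there. But $Y$ is positive both at the horizon and near infinity. Hence $Y>0$ everywhere.

Let $g$ be the corresponding component of a compactly supported profile. After an integration by parts, its contribution to (4.3) is

$$2\int du\,\frac\Delta P\,Y^2\Big[\Big(\frac gY\Big)'\Big]^2\ge0 .\tag{4.16}$$

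Summing the four components gives $\mathcal E\ge0$. With the two reductions following (4.2), this proves the first part of the theorem.

This also excludes growing quasinormal modes. An ingoing mode with ${\rm Im}\,\omega>0$ decays exponentially in the coordinate $r$ of (2.2) at the horizon. If it is source-free, $\mathbf y$ is bounded at infinity, and cutting it off over $R<u<2R$ changes $\mathcal E$ by $O(1/R)$. Its energy is therefore nonnegative. That energy equals $\omega^2$ times its norm, so $\omega$ is real, a contradiction.

### 4.3 Two charges: the η = 2/3 geometry

Take $c=0$, $q_3=0$, $\mu=q_1q_2$ and general $\gamma$. Then $\Delta=u^2(u+\beta)$ with $\beta=q_1+q_2$. As $u\to0$,

$$r\propto u^{-1/2},\qquad b^2\propto r^{-2/3},\qquad Z_1,Z_2\propto r^{4/3},\qquad Z_3\propto r^{-8/3}.$$

This is the geometry (3.1) with $\eta=2/3$ and $\zeta=-1$. The momentum in the units of (3.1) is $p=k/\sqrt\beta$. The mixed Chern-Simons coupling is marginal because $Z_1Z_2Z_3=1$.

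Take $Q_1,Q_2>0$, and write $\cos\vartheta=\sqrt{q_2/\beta}$ and $\sin\vartheta=\sqrt{q_1/\beta}$. With $\xi=-\frac12\log u$, the small-$u$ limit of (4.2) is a positive multiple of $\int d\xi\,(|\dot{\mathbf y}|^2+\mathbf y^T\mathcal N\mathbf y)$. Absorbing the sign of $p$ into $y_0$,

$$\begin{aligned}\mathbf y^T\mathcal N\mathbf y={}&(py_0+2y_1\cos\vartheta+2y_2\sin\vartheta)^2+p^2(y_1^2+y_2^2)\\&+(p^2+4)y_3^2+4\gamma p\,y_3(y_1\sin\vartheta+y_2\cos\vartheta).\end{aligned}\tag{4.17}$$

Choose $(y_1,y_2)=(\sin\vartheta,\cos\vartheta)$ and $y_3=-2\gamma p/(p^2+4)$, and let $y_0$ cancel the first square. Then

$$\mathbf y^T\mathcal N\mathbf y=\frac{p^2\,(p^2+4-4\gamma^2)}{p^2+4}.\tag{4.18}$$

For $|\gamma|>1$ this is negative on $0<p^2<4(\gamma^2-1)$, so the brane is unstable by (2.7). The trial function has compact support, so its energy stays negative when $\mu$ is raised slightly. The instability therefore persists at low temperature. This completes the proof of the theorem.

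At the type IIB value $\gamma=1$, the matrix $\mathcal N$ is a perfect square:

$$\mathcal N=M^2,\qquad M=\begin{pmatrix}0&0&0&p\\0&0&p&2\cos\vartheta\\0&p&0&2\sin\vartheta\\p&2\cos\vartheta&2\sin\vartheta&0\end{pmatrix}.$$

The four exponents are the absolute values of the roots of

$$G(\nu)\equiv\det(\nu-M)=(\nu^2-p^2)^2-4\nu(\nu+p\sin2\vartheta).\tag{4.19}$$

The smallest behaves as $\nu_k\simeq|p|^3/(4\sin2\vartheta)$ at small momentum.

The exponents are even in $p$, so take $p>0$. As a function of $p$, $G(\frac12)$ is negative for $p\le\frac12$ and convex beyond that. It therefore has a unique positive zero $p_*$, given by

$$\big(p_*^2-\tfrac14\big)^2=1+2p_*\sin2\vartheta .\tag{4.20}$$

For $p<p_*$ we have $G(0)>0>G(\frac12)$, so there is a root in $(0,\frac12)$. For $p>p_*$ we have $G(\nu)\ge G(\frac12)>0$ on $|\nu|\le\frac12$. By (1.2), the brane has a smeared Fermi surface of radius $p_*$. For equal charges $p_*=3/2$ exactly, whereas (4.17) at $\gamma=0$ gives $\sqrt5/2$.

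### 4.4 Three charges: spectral weight

An extremal planar brane with three nonzero charges has an AdS$_2\times\mathbb R^3$ throat. Let $e_i=Q_i/u_i$ at the horizon. There $(\Delta/P)'=0$, so the potential in (4.3) reduces to

$$\Big(\kappa_0y_0+\sum_ie_iy_i\Big)^2+\kappa^2\sum_iy_i^2+2\kappa(e_1y_2y_3+e_2y_3y_1+e_3y_1y_2).$$

An eigenvalue $\Lambda$ of this form gives $\nu^2=\frac14+2\Lambda/\Delta''(u_+)$. By the theorem and (2.7), every such $\nu$ is real.

Spectral weight requires $\Lambda<0$. We can cancel the first square by choosing $y_0$, so a negative eigenvalue exists exactly when

$$-\ell_{\max}<\kappa<-\ell_{\min},\qquad\kappa\neq0.\tag{4.21}$$

Here $\ell_{\min}$ and $\ell_{\max}$ are the extreme roots of $\ell^3-(e_1^2+e_2^2+e_3^2)\ell-2e_1e_2e_3$. The two helicities thus have different Fermi momenta. Without the Chern-Simons term the form is nonnegative, so this smeared Fermi surface is entirely due to the anomaly.

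## 5 Discussion

The quantity that controls helical instabilities is the running coupling $\alpha_{ijl}/\sqrt{Z_iZ_jZ_l}$. With one gauge field, it gives a finite nonzero infrared threshold only at $\zeta=-\eta/2$. Above that line, no superfluid η geometry survives a nonzero Chern-Simons term. Below it, the term drops out of the spectral weight exponent.

In type IIB supergravity the corresponding coupling does not run, and the stability bound holds in the full geometry of every static R-charged black hole. The 0.4% margin found in [6] is specific to equal charges. Over the whole family there is no margin, because the $\eta=2/3$ brane saturates the bound. This answers the question of [10] for this completion, and shows that $\eta=2/3$ is compatible with transverse stability at nonzero Chern-Simons coupling.

Our theorem concerns linear transverse perturbations within the $U(1)^3$ truncation, the only channel of that truncation in which the Chern-Simons term acts. The same backgrounds can be unstable in the longitudinal channel [21], or to charged fields outside the truncation [22]. The statements about spectral weight use the standard matching relation (1.2), while the stability results do not.

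The completion studied here has no condensate and no magnetic field. The functional (2.5) already allows a vector mass, so top-down superfluids are a natural next case.

## References

[1] J. Maldacena, *The large N limit of superconformal field theories and supergravity*, hep-th/9711200.

[2] S. A. Hartnoll, A. Lucas and S. Sachdev, *Holographic quantum matter*, arXiv:1612.07324.

[3] S. A. Hartnoll and E. Shaghoulian, *Spectral weight in holographic scaling geometries*, arXiv:1203.4236.

[4] R. J. Anantua, S. A. Hartnoll, V. L. Martin and D. M. Ramirez, *The Pauli exclusion principle at strong coupling: holographic matter and momentum space*, arXiv:1210.1590.

[5] B. Goutéraux and V. L. Martin, *Spectral weight and spatially modulated instabilities in holographic superfluids*, arXiv:1612.03466.

[6] S. Nakamura, H. Ooguri and C.-S. Park, *Gravity dual of spatially modulated phase*, arXiv:0911.0679.

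[7] A. Donos and J. P. Gauntlett, *Black holes dual to helical current phases*, arXiv:1204.1734.

[8] A. Donos, J. P. Gauntlett and C. Pantelidou, *Magnetic and electric AdS solutions in string- and M-theory*, arXiv:1112.4195.

[9] A. Gurung and S. Mukhopadhyay, *Spatially modulated instabilities of an AdS black hole*, arXiv:2604.19306.

[10] V. L. Martin and N. Monga, *Spectral weight in Chern-Simons theory with symmetry breaking*, arXiv:1905.07417.

[11] K. Behrndt, M. Cvetič and W. A. Sabra, *Non-extreme black holes of five dimensional N=2 AdS supergravity*, hep-th/9810227.

[12] M. Cvetič et al., *Embedding AdS black holes in ten and eleven dimensions*, hep-th/9903214.

[13] S. S. Gubser and F. D. Rocha, *Peculiar properties of a charged dilatonic black hole in AdS$_5$*, arXiv:0911.2898.

[14] H. Kodama and A. Ishibashi, *Master equations for perturbations of generalized static black holes with charge in higher dimensions*, hep-th/0308128.

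[15] A. Jansen, A. Rostworowski and M. Rutkowski, *Master equations and stability of Einstein-Maxwell-scalar black holes*, arXiv:1909.04049.

[16] *Thermal product formula for shear modes*, arXiv:2504.17781.

[17] *Separability of coupled black hole perturbations in five-dimensional supergravity*, arXiv:2612.20461.

[18] *Separation of gravito-electromagnetic perturbations of rotating black holes in five-dimensional supergravity*, arXiv:2612.23119.

[19] M. Gaudin, *Diagonalisation d'une classe d'hamiltoniens de spin*, J. Physique 37 (1976) 1087.

[20] S. Chandrasekhar, *The Mathematical Theory of Black Holes*, Oxford University Press (1983).

[21] L. Gladden, V. Ivo, P. Kovtun and A. O. Starinets, *Instability in N=4 supersymmetric Yang-Mills theory at finite density*, arXiv:2412.12353.

[22] A. Donos and J. P. Gauntlett, *Holographic helical superconductors*, arXiv:1109.3866.
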